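\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ah}{\widehat{\mathbb{A}}}
\newcommand{\Th}{\widehat{\mathbb{T}}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\seq}[1]{{\boldsymbol{#1}}}
\newcommand{\vev}[1]{{\langle#1\rangle}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}

\title[Partition functions as conjugates of a monomial]
{Partition functions of quiver mutation sequences\\ as conjugates of a monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

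\begin{document}

\begin{abstract}
Kato, Mizuno and Terashima expressed the $q$-binomial partition function of a
quiver mutation sequence as a ratio of products of quantum dilogarithms. We
first give a short proof of their formula, by showing that the partition
function is the conjugate of a single monomial. We then deduce their invariance
theorem by a formal power series argument, without assuming any quantum
dilogarithm identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sequence of quiver mutations determines an ordered product of quantum
dilogarithms. Such products connect cluster algebras with Donaldson--Thomas
theory, and their expansions are a source of $q$-series identities.

Kato, Mizuno and Terashima \cite{KMT} attached to a mutation sequence $\seq{m}$
a \emph{partition function} $Z_{\seq{m}}(r)$. It is a state sum with one
$q$-binomial weight for each mutation and an initial condition $r\in\Z^n$.
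Their main theorem expresses it as a ratio of two products of quantum
dilogarithms. Their proof expands this ratio in ordered monomials, reorders the
monomials, and compares the result with the state sum. The comparison needs a
closed formula for the arguments of the $q$-binomials, and a quadratic identity
in all the summation variables taken from \cite{KT}. They then deduce that
$Z_{\seq{m}}$ depends only on the final framed quiver, using the quantum
dilogarithm identities of Keller and Nagao \cite{Keller2012,Nagao}.

In this paper we first observe that the main theorem is a conjugation formula.
If $\EE(Q;\seq{m})$ is the product of quantum dilogarithms along $\seq{m}$, then
\begin{equation}\label{eq:conj}
 \EE(Q;\seq{m})^{-1}\,y^{-r}\,\EE(Q;\seq{m})
 =\sum_{\beta}\bigl([y^{\beta}]Z_{\seq{m}}(r)\bigr)\,y^{\beta-r}.
\end{equation}
In this form it can be checked one mutation at a time, because conjugating a
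monomial by one quantum dilogarithm produces exactly the weight of one
mutation. The ordered expansion, the closed formula and the quadratic identity
all drop out. The proof takes about half a page and uses the $q$-binomial
theorem and two linear relations.

We then turn to the invariance of $Z_{\seq{m}}$. It is immediate from
\eqref{eq:conj} if the identities of Keller and Nagao are granted. We prove
these identities as well, from the same one-step formula and the
Baker--Campbell--Hausdorff formula, so that neither result rests on
categorification.

Several of the ideas come from earlier work. Conjugation by a quantum
dilogarithm is Fock and Goncharov's description of mutation \cite{FG}; for its
use with the signs of $c$-vectors, see \cite{Keller2011,KN}. The exponent that
we follow along the sequence is the negative of the state vector of \cite{KT}.
The closest relative of \eqref{eq:conj} is Gupta's binomial multisum for
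$F$-polynomials \cite{Gupta}, which Lin, Musiker and Nakanishi \cite{LMN}
derived from the Fock--Goncharov decomposition; a quantum product version is in
\cite{FPY}. The proof of invariance follows the strategy of Gross, Hacking, Keel
and Kontsevich \cite{GHKK}, with the initial data of Kontsevich and Soibelman
\cite{KS} (see also \cite{Mou}). In particular, Proposition \ref{prop:mutation}
is an algebraic form of the mutation invariance of cluster scattering diagrams
\cite[Theorem 1.24]{GHKK}, quantized in \cite[Appendix A]{DM}, and it is known
that dilogarithm identities follow from such diagrams \cite{Nakanishi}. Our
contribution to that part is a short direct proof, which needs no walls or
chambers.

Sections \ref{sec:museq} and \ref{sec:Z} fix the notation and recall the
partition function. Section \ref{sec:main} states the two theorems and proves
them; the proof of the main theorem is Section \ref{sec:proof1}. Section
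\ref{sec:examples} contains examples.

\section{Quiver mutation sequences}\label{sec:museq}

\subsection{Quivers and mutation sequences}

We write $\N=\{0,1,2,\dots\}$ and $[a]_+=\max(a,0)$. Let $Q$ be a finite quiver
on $\{1,\dots,n\}$ with no loops or $2$-cycles. It is encoded by the
skew-symmetric matrix $B$ for which $[B_{ij}]_+$ counts the arrows $i\to j$. We
give $\Z^n$ the form $\vev{e_i,e_j}=B_{ij}$, where $e=(e_1,\dots,e_n)$ is the
standard basis.

The mutation $\mu_v$ changes the signs of row $v$ and column $v$. For
$i,j\neq v$, it replaces $B_{ij}$ by $B_{ij}+\sgn(B_{iv})[B_{iv}B_{vj}]_+$. For
either sign $\varepsilon=\pm1$, this entry equals
\begin{equation}\label{eq:mutation}
 B_{ij}+[\varepsilon B_{iv}]_+B_{vj}+B_{iv}[\varepsilon B_{jv}]_+ .
\end{equation}
A \emph{mutation sequence} $\seq{m}=(m_1,\dots,m_T)$ produces the quivers
$Q(0)=Q$ and $Q(t)=\mu_{m_t}(Q(t-1))$, with matrices $B(t)$.

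\subsection{$c$-vectors and signs}

The \emph{framed quiver} $Q^{\wedge}$ has an extra frozen vertex $i'$ and an
extra arrow $i\to i'$ for each $i$. Let $\widetilde B(t)$ be its matrix after
the first $t$ mutations. The \emph{$c$-vectors} are
$c_i(t)=(\widetilde B(t)_{ij'})_{j=1}^n$, so that $c(0)=e$.

Each $c$-vector is nonzero and lies in $\N^n$ or in $-\N^n$. This is sign
coherence \cite{DWZ}, which the definition of the partition function
presupposes (Remark \ref{rem:sign} reproves it). The sign $\varepsilon_t=\pm1$
and the vector $\alpha_t$ are defined by
\[
 \alpha_t=\varepsilon_t\,c_{m_t}(t-1)\in\N^n\setminus\{0\}.
\]
The $t$-th mutation is \emph{green} if $\varepsilon_t=1$ and \emph{red}
otherwise. The following facts are standard.

\begin{lemma}\label{lem:c}
Put $v=m_t$. Then $c_v(t)=-c_v(t-1)$, and for $i\neq v$,
\[
 c_i(t)=c_i(t-1)+[\varepsilon_tB(t-1)_{iv}]_+\,c_v(t-1).
\]
Moreover, $c(t)$ is a basis of $\Z^n$ and $B(t)_{ij}=\vev{c_i(t),c_j(t)}$.
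\end{lemma}

\begin{proof}
Apply \eqref{eq:mutation} to $\widetilde B(t-1)$ with
$\varepsilon=\varepsilon_t$. If $j$ is frozen, the last term vanishes by the
choice of sign. This gives the rule for $c(t)$, which is a change of basis. The
last claim follows by induction on $t$: for $i,j\ne v$, expanding
$\vev{c_i(t),c_j(t)}$ gives \eqref{eq:mutation}, and the pairings with $c_v$
change sign.
\end{proof}

\subsection{Noncommutative series}

For a basis $c=(c_1,\dots,c_n)$ of $\Z^n$, put $P_c=\sum_i\N c_i$. Let $\Th_c$
be the ring of formal series in the symbols $y^\gamma$ $(\gamma\in\Z^n)$, with
coefficients in $\Q(q^{1/2})$ and support in a translate of $P_c$, where
\[
 y^{\alpha}y^{\beta}=q^{\frac12\vev{\alpha,\beta}}y^{\alpha+\beta}.
\]
The product of two series is given by the same finite sums in every $\Th_c$
that contains both. We write $[y^\beta]F$ for the coefficient of $y^\beta$ in
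$F$, and $\Ah_Q\subset\Th_e$ for the ring of series supported on $\N^n$.

Put $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$. The \emph{quantum dilogarithm} is
\[
 \EE(x)=\EE(x;q)=\frac{1}{(-q^{1/2}x;q)_\infty}
 =\sum_{k\ge0}\frac{(-q^{1/2}x)^k}{(q;q)_k}.
\]
It is the only power series with constant term $1$ that satisfies
$\EE(qx)=(1+q^{1/2}x)\EE(x)$, and therefore $\EE(x;q^{-1})=\EE(x)^{-1}$. The
$q$-binomial theorem \cite[(1.3.2)]{GR} states that, for all $\ell\in\Z$,
\begin{equation}\label{eq:qbinom}
 \frac{\EE(q^{\ell}x;q)}{\EE(x;q)}=\sum_{k\ge0}q^{\frac12k^2}\qb{\ell}{k}_qx^k,
 \qquad \qb{\ell}{k}_q=\frac{(q^{\ell-k+1};q)_k}{(q;q)_k}.
\end{equation}

\section{Partition functions}\label{sec:Z}

We recall the definition from \cite[Section 3]{KMT}, writing the green and red
cases together. Given $r\in\Z^n$ and $k=(k_1,\dots,k_T)\in\N^T$, define integers
$s_i(t)$ and $k_t^\vee$ as follows. Start from $s_i(0)=r_i$. At the $t$-th
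mutation only the $s$-variable at $v=m_t$ changes, and
\begin{align}
 \varepsilon_tk_t&=s_v(t-1)+s_v(t)-\sum_i[\varepsilon_tB(t-1)_{iv}]_+\,s_i(t-1),
 \label{eq:k}\\
 k_t+k_t^\vee&=\sum_iB(t-1)_{vi}\,s_i(t-1).\label{eq:kv}
\end{align}
The \emph{weight} of a mutation of sign $\varepsilon$ is
\begin{equation}\label{eq:W}
 W(k,k^\vee)=q^{-\frac12\varepsilon kk^\vee}\qb{k+k^\vee}{k}_{q^\varepsilon}
 =\prod_{j=1}^k\frac{q^{(k^\vee+j)/2}-q^{-(k^\vee+j)/2}}{q^{j/2}-q^{-j/2}}.
\end{equation}
The product shows that the weight does not depend on $\varepsilon$. It also
shows that, for $\ell\ge0$,
\begin{equation}\label{eq:Wsym}
 W(k,\ell-k)=W(\ell-k,k)\quad(0\le k\le\ell),\qquad W(k,\ell-k)=0\quad(k>\ell).
\end{equation}

\begin{definition}[\cite{KMT}]
The \emph{partition function} of $\seq{m}$ is
\[
 Z_{\seq{m}}(r)=\sum_{k\in\N^T}\Bigl(\prod_{t=1}^TW(k_t,k_t^\vee)\Bigr)
 y^{k_1\alpha_1+\dots+k_T\alpha_T}\in\Ah_Q .
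\]
\end{definition}

Each coefficient is a finite sum, since every $\alpha_t$ lies in
$\N^n\setminus\{0\}$.

\section{Main Results}\label{sec:main}

\subsection{Statement of the main results}

Put
\[
 \EE(Q;\seq{m})=\EE(y^{\alpha_1};q^{\varepsilon_1})\cdots
 \EE(y^{\alpha_T};q^{\varepsilon_T})\in\Ah_Q .
\]
The following two statements are Theorems 4.1 and 4.2 of \cite{KMT}.

\begin{theorem}\label{thm:1}
For every mutation sequence $\seq{m}$ and all $r,\beta\in\Z^n$,
\[
 \boxed{\begin{aligned}
 &q^{\frac12\vev{\beta,r}}\,[y^\beta]Z_{\seq{m}}(r)\\
 &\quad=[y^\beta]\Bigl(\EE(Q;\seq{m})^{-1}\,
 \EE(q^{\vev{\alpha_1,r}}y^{\alpha_1};q^{\varepsilon_1})\cdots
 \EE(q^{\vev{\alpha_T,r}}y^{\alpha_T};q^{\varepsilon_T})\Bigr).
 \end{aligned}}
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose that some isomorphism from $\mu_{\seq{m}}(Q^\wedge)$ to
$\mu_{\seq{m}'}(Q^\wedge)$ fixes every frozen vertex. Then
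$Z_{\seq{m}}=Z_{\seq{m}'}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

We begin with a single quantum dilogarithm.

\begin{lemma}\label{lem:one}
Let $\alpha\in P_c\setminus\{0\}$, $\gamma\in\Z^n$ and $\varepsilon=\pm1$, and
put $\ell=\varepsilon\vev{\gamma,\alpha}$. Then, in $\Th_c$,
\[
 \EE(y^\alpha)^{-\varepsilon}\,y^\gamma\,\EE(y^\alpha)^{\varepsilon}
 =\sum_{k\ge0}W(k,\ell-k)\,y^{\gamma+k\alpha}.
\]
\end{lemma}

\begin{proof}
Put $p=q^\varepsilon$ and $x=y^\alpha$. Then $y^\gamma x=p^\ell xy^\gamma$ and
$x^ky^\gamma=p^{-k\ell/2}y^{\gamma+k\alpha}$. By \eqref{eq:qbinom}, the left
side equals
\[
 \frac{\EE(p^\ell x;p)}{\EE(x;p)}\,y^\gamma
 =\sum_{k\ge0}p^{-\frac12k(\ell-k)}\qb{\ell}{k}_p\,y^{\gamma+k\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $\gamma(t)=-\sum_is_i(t)c_i(t)$. This vector depends only on $r$ and
$k_1,\dots,k_t$, and $\gamma(0)=-r$. Let $v=m_t$, and let $B$, $c_i$, $s_i$
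denote the values at time $t-1$. Lemma \ref{lem:c}, together with \eqref{eq:k}
and \eqref{eq:kv}, gives
\begin{align*}
 \gamma(t)-\gamma(t-1)
 &=\Bigl(s_v+s_v(t)-\sum_i[\varepsilon_tB_{iv}]_+s_i\Bigr)c_v=k_t\alpha_t,\\
 \varepsilon_t\vev{\gamma(t-1),\alpha_t}
 &=\sum_i\vev{c_v,c_i}\,s_i=k_t+k_t^\vee .
\end{align*}
For fixed $k_1,\dots,k_{t-1}$, Lemma \ref{lem:one} therefore reads
\[
 \EE(y^{\alpha_t})^{-\varepsilon_t}\,y^{\gamma(t-1)}\,
 \EE(y^{\alpha_t})^{\varepsilon_t}
 =\sum_{k_t\ge0}W(k_t,k_t^\vee)\,y^{\gamma(t)} .
\]
Apply this for $t=1,\dots,T$ in turn. Since
$\gamma(T)=-r+\sum_tk_t\alpha_t$, the result is \eqref{eq:conj}. Finally,
multiply \eqref{eq:conj} on the right by $y^r$, and use
\[
 y^{-r}y^{\alpha}y^{r}=q^{\vev{\alpha,r}}y^{\alpha},\qquad
 y^{\beta-r}y^r=q^{\frac12\vev{\beta,r}}y^\beta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

The hypothesis implies that $\seq{m}$ and $\seq{m}'$ end with the same set of
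$c$-vectors. By \eqref{eq:conj}, it is enough to show that this set determines
$\EE(Q;\seq{m})$. This is the theorem of Keller and Nagao
\cite{Keller2012,Nagao}, and a reader who accepts it may stop here. To prove it,
we attach a series $g_c$ to each basis $c$, and read off $\EE(Q;\seq{m})$ from
$g_{c(T)}$.

Let $G_c$ be the group of series supported on $P_c$ with constant term $1$, and
let $\theta$ be a linear form on $\Z^n$. Every $g\in G_c$ factors uniquely in
$G_c$ as
\[
 g=g_+g_0g_-,
\]
with $\log g_+$, $\log g_0$, $\log g_-$ supported where $\theta>0$, $\theta=0$,
$\theta<0$, respectively. Indeed, by the Baker--Campbell--Hausdorff formula, the
condition on the sum $X$ of these three logarithms is that $X-\log g$ be a
certain series of iterated commutators of the three parts of $X$. This
determines $X$ by induction on the degree in the basis $c$. The recursion also
shows that
\begin{equation}\label{eq:triangular}
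 [y^\beta]X=[y^\beta]\log g+\sum_{\substack{\gamma_1+\dots+\gamma_p=\beta\\
 p\ge2,\ \gamma_j\in P_c\setminus\{0\}}}
 \kappa_{\gamma_1,\dots,\gamma_p}\prod_{j=1}^p[y^{\gamma_j}]\log g,
\end{equation}
with constants $\kappa$ independent of $g$. In particular, if $g$ is supported
on a submonoid of $P_c$, then so are its three factors. Hence an element of
$G_c\cap G_{c'}$ has the same factorization in both groups.

For $\beta\neq0$, factor $g$ with respect to $\theta=\vev{\,\cdot\,,\beta}$ and
put
\[
 a_\beta(g)=[y^\beta]\log g_0=[y^\beta]X .
\]
By \eqref{eq:triangular}, the coefficients $a_\beta(g)$ with
$\beta\in P_c\setminus\{0\}$ can be prescribed arbitrarily, and they determine
$g$. Put $\lambda_\beta(\alpha)=[y^\beta]\log\EE(y^\alpha)$, which vanishes
unless $\beta$ is a positive multiple of $\alpha$. We define $g_c\in G_c$ by
\begin{equation}\label{eq:gc}
 a_\beta(g_c)=\sum_{i=1}^n\lambda_\beta(c_i)\qquad(\beta\neq0).
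\end{equation}
Note that $g_c$ depends only on the set $\{c_1,\dots,c_n\}$.

\begin{lemma}\label{lem:a}
Let $g\in G_c$, $\alpha\in P_c\setminus\{0\}$ and $u=\EE(y^\alpha)$. Then
\begin{align*}
 a_\beta(ug)&=a_\beta(g)+\lambda_\beta(\alpha)\quad\text{if }\vev{\alpha,\beta}\ge0,\\
 a_\beta(gu)&=a_\beta(g)+\lambda_\beta(\alpha)\quad\text{if }\vev{\alpha,\beta}\le0.
\end{align*}
\end{lemma}

\begin{proof}
We prove the first formula; the second is its mirror image. If
$\vev{\alpha,\beta}>0$, then $u$ is absorbed into $g_+$, and
$\lambda_\beta(\alpha)=0$. If $\vev{\alpha,\beta}=0$, the factorization of $ug$
is $(ug_+u^{-1})(ug_0)g_-$. The series $\log(ug_0)-\log u-\log g_0$ is a sum of
commutators of series supported on $\theta=0$. Such commutators do not contain
$y^\beta$, because $\gamma+\delta=\beta$ and $\vev{\gamma,\beta}=0$ imply
$\vev{\gamma,\delta}=0$.
\end{proof}

\begin{prop}\label{prop:mutation}
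Let $c$ be a basis and $\alpha=c_v$. Define $c'$ by $c'_v=-\alpha$ and
$c'_i=c_i+[\vev{c_i,\alpha}]_+\alpha$ for $i\ne v$. Then there is
$h\in G_c\cap G_{c'}$ such that
\[
 g_c=\EE(y^\alpha)\,h,\qquad g_{c'}=h\,\EE(y^{-\alpha}).
\]
\end{prop}

\begin{proof}
Put $u=\EE(y^\alpha)$ and $\bar u=\EE(y^{-\alpha})$. The map
$\tau\beta=\beta+\vev{\beta,\alpha}\alpha$ preserves the form, and we let it act
on series by $y^\beta\mapsto y^{\tau\beta}$. Put $\sigma(\beta)=+$ if
$\vev{\beta,\alpha}\le0$, and $\sigma(\beta)=-$ otherwise. Consider the monoids
\[
 S^\pm=\Bigl\{\beta=b\alpha+\sum_{i\ne v}b_ic_i\ \Bigm|\ b,b_i\in\N,\ \
 b\le\sum_{i\ne v}b_i[\pm\vev{c_i,\alpha}]_+\Bigr\}.
\]
The bound on $b$ in $S^+$ minus the bound in $S^-$ is $\vev{\beta,\alpha}$, so
$\sigma(\beta)$ selects the smaller bound. We have $S^+=P_c\cap P_{c'}$ and
$\tau S^-\subset P_{c'}$. The function $d(\beta)=\sum_{i\neq v}b_i$ is positive
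on $S^\pm\setminus\{0\}$ and has finite fibers there. Put
$S=(S^+\cap S^-)\setminus\{0\}$.

\smallskip
\emph{Step 1: a family of candidates.} For $\gamma\in S$, let
$\ell=|\vev{\gamma,\alpha}|$ and define $Y_\gamma^\pm$ by
\[
 Y_\gamma^{\sigma(\gamma)}=y^\gamma,\qquad
 Y_\gamma^{-\sigma(\gamma)}=\sum_{k=0}^{\ell}W(k,\ell-k)\,y^{\gamma+k\alpha}.
\]
Then $Y^\pm_\gamma$ is supported on $S^\pm$. Lemma \ref{lem:one} and
\eqref{eq:Wsym} give
\begin{align*}
 u^{-1}y^\gamma u&=Y^+_\gamma,&
 \bar u\,y^{\tau\gamma}\,\bar u^{-1}&=Y_\gamma^+&&\text{if }\sigma(\gamma)=-,\\
 u\,y^\gamma u^{-1}&=Y^-_\gamma,&
 \bar u^{-1}y^{\gamma}\,\bar u&=\tau Y_\gamma^-&&\text{if }\sigma(\gamma)=+.
\end{align*}
In both cases, $uY^+_\gamma=Y^-_\gamma u$ and
$Y^+_\gamma\bar u=\bar u\,(\tau Y^-_\gamma)$. Hence, for arbitrary scalars
$z_\gamma$, the series $h^\pm=\exp\sum_{\gamma\in S}z_\gamma Y_\gamma^\pm$
satisfy
\begin{equation}\label{eq:two}
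 g:=u\,h^+=h^-u\ \in G_c,\qquad g':=h^+\bar u=\bar u\,(\tau h^-)\ \in G_{c'} .
\end{equation}

\smallskip
\emph{Step 2: the choice of scalars.} We choose the $z_\gamma$ so that
\begin{equation}\label{eq:choice}
 a_\beta(h^{\sigma(\beta)})=\sum_{i\ne v}\lambda_\beta(c_i)\qquad(\beta\ne0).
\end{equation}
Suppose that $\beta\notin S$. Then $\beta\notin S^{\sigma(\beta)}$, so the left
side vanishes. So does the right side, since $S$ contains the positive multiples
of $c_i$ for $i\neq v$. Suppose that $\beta\in S$. As $\sigma$ is constant on
$\beta+\Z\alpha$, we have $[y^\beta]\log h^{\sigma(\beta)}=z_\beta$. By
\eqref{eq:triangular}, the left side is $z_\beta$ plus a polynomial in the
$z_\gamma$ with $d(\gamma)<d(\beta)$. So \eqref{eq:choice} can be solved by
induction on $d$.

\smallskip
\emph{Step 3: identification.} Apply Lemma \ref{lem:a} to \eqref{eq:two}, using
the expressions with $h^+$ if $\sigma(\beta)=+$, and those with $h^-$ if
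$\sigma(\beta)=-$. By \eqref{eq:choice}, we get
$a_\beta(g)=\sum_i\lambda_\beta(c_i)$, so $g=g_c$. Since
$a_\beta(\tau h^-)=a_{\tau^{-1}\beta}(h^-)$ and
$\sigma(\tau^{-1}\beta)=\sigma(\beta)$, we also get
\[
 a_\beta(g')=\lambda_\beta(-\alpha)+
 \begin{cases}
  \sum_{i\ne v}\lambda_\beta(c_i)&\text{if }\sigma(\beta)=+,\\[2pt]
  \sum_{i\ne v}\lambda_\beta(\tau c_i)&\text{if }\sigma(\beta)=-.
 \end{cases}
\]
Only the indices with $\sigma(c_i)=\sigma(\beta)$ contribute to these sums, or
to $\sum_{i\ne v}\lambda_\beta(c'_i)$. For such $i$, we have $c'_i=c_i$ in the
first case and $c'_i=\tau c_i$ in the second. Thus $g'=g_{c'}$, and we may take
$h=h^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $g(t)=g_{c(t)}$, and factor with respect to the form $\theta$ given by
$\theta(e_i)=1$ for all $i$. By Lemma \ref{lem:c}, Proposition
\ref{prop:mutation} applies to $(c,c')=(c(t-1),c(t))$ if $\varepsilon_t=1$, and
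to $(c,c')=(c(t),c(t-1))$ if $\varepsilon_t=-1$. In both cases
$\alpha=\alpha_t$, so $\theta(\alpha)>0$. The factorizations of $g_c$ and
$g_{c'}$ are therefore $(\EE(y^\alpha)h_+)h_0h_-$ and
$h_+h_0(h_-\EE(y^{-\alpha}))$. It follows that $g(t)_0=g(t-1)_0$ and
\[
 g(t)_+=\EE(y^{\alpha_t})^{-\varepsilon_t}g(t-1)_+,\qquad
 g(t)_-=g(t-1)_-\,\EE(y^{-\alpha_t})^{\varepsilon_t}.
\]
Initially $g(0)_+=g_e$ and $g(0)_0=g(0)_-=1$. Hence
\begin{equation}\label{eq:factors}
 g(T)_+=\EE(Q;\seq{m})^{-1}g_e,\qquad g(T)_0=1,\qquad
 g(T)_-=\overline{\EE(Q;\seq{m})},
\end{equation}
where the bar is the isomorphism $y^\beta\mapsto y^{-\beta}$ from $G_e$ to
$G_{-e}$. Since $g(T)$ depends only on the set of final $c$-vectors, so does
$\EE(Q;\seq{m})$. By \eqref{eq:conj}, so does $Z_{\seq{m}}$.
\end{proof}

\begin{rem}\label{rem:sign}
Formula \eqref{eq:factors} uses sign coherence only before time $T$, and it
implies sign coherence at time $T$. Indeed, $c_i(T)$ is not a sum of two nonzero
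elements of $P_{c(T)}$. By \eqref{eq:triangular} and \eqref{eq:gc}, the monomial
$y^{c_i(T)}$ therefore occurs in $g(T)$, and hence in $g(T)_+$ or in $g(T)_-$.
By \eqref{eq:factors}, these series are supported on $\N^n$ and on $-\N^n$,
respectively. So sign coherence follows by induction on $T$.
\end{rem}

\begin{rem}
If $\seq{m}$ is \emph{reddening}, that is, if every $c_i(T)$ lies in $-\N^n$,
then $g(T)_+=1$ and $\EE(Q;\seq{m})=g_e$. Thus all reddening sequences of $Q$
have the same partition function, as noted in \cite{KMT}.
\end{rem}

\section{Examples}\label{sec:examples}

The proof of Theorem \ref{thm:1} gives a way to compute $Z_{\seq{m}}(r)$ without
the $s$-variables. Start from $\gamma=-r$. At step $t$, record the weight with
$k_t+k_t^\vee=\varepsilon_t\vev{\gamma,\alpha_t}$, and then add $k_t\alpha_t$ to
$\gamma$.

\begin{example}
Let $Q=(1\to2)$. The sequence $\seq{m}=(1,2)$ is green, with
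$(\alpha_1,\alpha_2)=(e_1,e_2)$, and the values of $k_t+k_t^\vee$ are $r_2$ and
$k_1-r_1$. The sequence $\seq{m}'=(2,1,2)$ is green, with
$(\alpha_1,\alpha_2,\alpha_3)=(e_2,e_1+e_2,e_1)$, and the values are $-r_1$,
$r_2-r_1-k_1$ and $r_2-k_1-k_2$. Both sequences end with the $c$-vectors $-e_1$
and $-e_2$. Comparing the coefficients of $y^{(\beta_1,\beta_2)}$ in Theorem
\ref{thm:2}, we recover the five-term identity of \cite[Section 5]{KMT}:
\begin{multline*}
 W(\beta_1,r_2-\beta_1)\,W(\beta_2,\beta_1-\beta_2-r_1)\\
 =\sum_{\substack{k_2+k_3=\beta_1\\k_1+k_2=\beta_2}}
 W(k_1,-r_1-k_1)\,W(k_2,r_2-r_1-\beta_2)\,W(k_3,r_2-\beta_2-k_3).
\end{multline*}
For this quiver, Proposition \ref{prop:mutation} with $c=e$ and $v=2$ has
$S^-=\N e_1$ and $h^-=\EE(y^{e_1})$. Hence $g_e=\EE(y^{e_1})\EE(y^{e_2})$, in
agreement with the reddening sequence $(1,2)$.
\end{example}

\begin{example}
For any quiver, the sequence $(v,v)$ consists of a green and a red mutation,
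with $\alpha_1=\alpha_2=e_v$. The values of $k_t+k_t^\vee$ are
$\ell=\vev{e_v,r}$ and $-\ell$. Since $\EE(Q;(v,v))=1$, formula \eqref{eq:conj}
becomes
\[
 \sum_{k_1+k_2=b}W(k_1,\ell-k_1)\,W(k_2,-\ell-k_2)=\delta_{b,0}\qquad(b\in\N).
\]
\end{example}

\end{document}
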